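\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\ceil}[1]{\lceil#1\rceil}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{clm}{Claim}[thm]
\newenvironment{poc}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand{\rlp}{\operatorname{rl_{p}}}
\newcommand{\rls}{\operatorname{rl_{s}}}
\newcommand{\gm}{G^{1/m}}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Locating a robber in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Robber Locating game a cop tries to determine the position of a moving robber on a connected graph, and at each turn learns his distance from $k$ vertices of her choice. Haslegrave, Johnson and Koch showed that $k=(1/4+o(1))\Delta^2$ is enough on any graph of maximum degree $\Delta$, and that the infinite regular tree requires this many probes. Finite trees, however, require only two. We determine, for every minor-closed class, the order of magnitude of the number of probes required on its finite graphs of maximum degree $\Delta$. There are exactly four possibilities. The number is bounded if the class omits an apex forest; otherwise it is $\Theta(\log\Delta)$ if the class omits an apex graph; otherwise it is $\Theta(\sqrt\Delta)$ if the class omits any graph at all; and for the class of all finite graphs it is $\Theta(\Delta^2)$. In particular, the answer for planar graphs is $\Theta(\log\Delta)$. We also obtain the corresponding classification for the length of subdivisions needed for a single probe to suffice.
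\end{abstract}

\section{Introduction}
Several of the best-known games in which searchers look for a fugitive on a graph are governed by the theory of graph minors. In the game of Parsons \cite{Par76} the fugitive is invisible and arbitrarily fast. Ellis, Sudborough and Turner \cite{EST94} showed that the number of searchers needed is within $2$ of the pathwidth, and so, by a theorem of Robertson and Seymour \cite{RS83}, it is bounded on a minor-closed class exactly when the class omits a forest. In Cops and Robbers the fugitive is visible and moves along one edge at a time. Aigner and Fromme \cite{AF84} proved that three cops can catch him on any connected planar graph, and Andreae \cite{And86} proved that a bounded number can do so whenever a minor is excluded. Both proofs use the fact that one cop can guard a shortest path.

This paper concerns a game in which the fugitive is invisible and slow, and the searcher measures distances. When the target is stationary and all measurements are made at once, the number required is the metric dimension, introduced by Slater \cite{Sla75} and by Harary and Melter \cite{HM76}. Seager \cite{Sea12} considered a moving robber, and a cop who probes one vertex per turn and is told its distance from him. Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW} showed that the cop wins on a sufficiently long subdivision of any finite connected graph, and Haslegrave, Johnson and Koch \cite{HJKa,HJKb} determined how long is needed in terms of the number of vertices. The version with several probes per turn was introduced by Haslegrave, Johnson and Koch \cite{HJK} and by Bosek, Gordinowicz, Grytczuk, Nisse, Sok\'o\l\ and \'Sleszy\'nska-Nowak \cite{BGGNSS}. The least number of probes per turn with which the cop wins is written $\rlp(G)$ in the former paper; in the latter, and in most later work, it is called the \textit{localization number} and written $\zeta(G)$.

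The main general bound, proved in \cite{HJK}, is that
\begin{equation}\label{quad}
\rlp(G)\leq\floor{(\Delta+1)^2/4}+1
\end{equation}
for every connected graph of maximum degree $\Delta$. The same paper shows that the infinite $\Delta$-regular tree needs at least $\floor{\Delta^2/4}$ probes. That argument depends on the robber being able to run away for ever, and says nothing about finite graphs; indeed every finite tree has $\rlp(G)\leq2$ \cite{Sea14,BGGNSS}. Bosek et al.\ \cite{BGGNSS} set out to find the classes of finite graphs on which the parameter is bounded. They showed that it is at most the pathwidth, but that it is unbounded on the planar graphs obtained by adding a universal vertex to a tree. Bonato and Kinnersley \cite{BK20} showed that it is at most $2$ on outerplanar graphs, and Behague, Bonato, Huggan, Marbach and Pittman \cite{BBHMP} gave further bounds involving treewidth. As far as we know, the best bounds available for general $n$-vertex planar graphs were \eqref{quad} and the bound $O(\sqrt n)$ which follows from pathwidth, and no finite graphs were known to need a number of probes quadratic in $\Delta$.

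We determine the order of magnitude of $\rlp(G)$, in terms of the maximum degree, on every minor-closed class of finite graphs. The answer is $\Theta(1)$, $\Theta(\log\Delta)$, $\Theta(\sqrt\Delta)$ or $\Theta(\Delta^2)$, and the thresholds between these are the apex forests, the apex graphs and the class of all graphs. This settles the question of Bosek et al.\ for minor-closed classes. It also shows that \eqref{quad} has the right order for finite graphs in general, but can be improved exponentially on any fixed surface.

The first two thresholds are familiar from structural graph theory: Dujmovi\'c, Eppstein, Joret, Morin and Wood \cite{DEJMW} and Dujmovi\'c, Morin and Wood \cite{DMW} showed that they characterise bounded layered pathwidth and bounded layered treewidth respectively. We borrow from this theory, and we also guard shortest paths in the spirit of Aigner and Fromme. The main new difficulty is that a cop who guards a separator does not know which side of it the robber is on. We show that she can always find a point of the separator which is close to his side, and that such clues cannot leave many regions in doubt for long without creating a large complete bipartite minor.

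\section{Probes and excluded minors}

All graphs are finite and simple unless stated otherwise, and the game is always played on a connected graph $G$. In the $k$-probe game the robber secretly chooses a starting vertex, and the players then alternate. The cop names up to $k$ vertices simultaneously and learns the distance from each of them to the robber. She wins if only one position is consistent with all the answers so far, and in particular if she probes his location. The robber then either stays still or moves to a neighbour. If the cop has a deterministic strategy which wins against every sequence of moves, $G$ is \textit{$k$-locatable}; since $G$ is finite, such a strategy wins in a bounded number of turns. \textit{Locatable} means $1$-locatable.

We follow the notation of \cite{HJK}. Thus $\rlp(G)$ is the least $k$ for which $G$ is $k$-locatable. The graph $\gm$ is formed by replacing every edge with a path of length $m$, called a \textit{thread}, and the original vertices are its \textit{branch vertices}. The least integer such that $\gm$ is locatable for all $m$ at least that large is $\rls(G)$. By \cite[Theorem~2]{HJK},
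\begin{equation}\label{linear}
\rls(G)\leq2\rlp(G)+2\,.
\end{equation}

An \textit{apex forest} is a graph which can be made into a forest by deleting one vertex, and an \textit{apex graph} is one which can be made planar in this way. For a class $\CC$, write $\rlp(\CC,\Delta)$ and $\rls(\CC,\Delta)$ for the largest values of the two parameters on connected graphs in $\CC$ with maximum degree at most $\Delta$. Our main result is the following.

\begin{thm}\label{main}Let $\CC$ be a minor-closed class of finite graphs, and let $\Delta\to\infty$.
\begin{enumerate}[(a)]
\item If $\CC$ omits some apex forest, then $\rlp(\CC,\Delta)$ and $\rls(\CC,\Delta)$ are bounded.
\item If $\CC$ contains every apex forest but omits some apex graph, then both are $\Theta(\log\Delta)$.
\item If $\CC$ contains every apex graph but omits some graph, then both are $\Theta(\sqrt\Delta)$.
\item If $\CC$ contains every graph, then $\rlp(\CC,\Delta)=\Theta(\Delta^2)$ and $\rls(\CC,\Delta)=\Theta(\Delta)$.
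\end{enumerate}\end{thm}

Case (b) includes the planar graphs, the graphs embeddable in any fixed surface, and the graphs of treewidth at most $w$ for any fixed $w\geq2$. Our examples for (b) and (c) have at most $\Delta+1$ vertices, so in these cases the largest values on $n$-vertex graphs are $\Theta(\log n)$ and $\Theta(\sqrt n)$ respectively. We prove (a), (b) and (c) in this section, where by \eqref{linear} upper bounds are needed only for $\rlp(G)$, and (d) in Section~\ref{general}.

For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$; for a vertex $u$, $N[u]$ consists of $u$ and its neighbours. We identify a component with its vertex set, and call two disjoint sets \textit{adjacent} if an edge joins them. In a tree decomposition, an \textit{adhesion set} is the intersection of the bags at two adjacent nodes. The \textit{torso} at a node is the subgraph induced by its bag, with each of the adhesion sets at that node made into a clique. We use without comment the fact that every clique is contained in some bag.

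\subsection{$\rlp(G)$ is bounded if an apex forest is excluded}

In this section we prove Theorem~\ref{main}(a). A model of a graph as a minor is \textit{$S$-rooted} if every branch set meets $S$. We need the following result of Hodor, La, Micek and Rambaud.

\begin{thm}[\cite{HLMR}]\label{rooted}Let $F$ be a nonempty forest, $J$ a graph and $S\subseteq V(J)$. If $J$ has no $S$-rooted model of $F$, then there are a set $U$ with $S\subseteq U\subseteq V(J)$ and a path decomposition of $J[U]$, with bags of size at most $2\abs{V(F)}-1$, such that the neighbourhood of each component of $J-U$ is contained in a bag.\end{thm}

We apply this recursively, as those authors do to bound layered pathwidth.

\begin{thm}\label{forest}If $X$ is an apex forest with at least two vertices and $G$ has no $X$ minor, then $\rlp(G)\leq6\abs{V(X)}-9$.\end{thm}
\begin{proof}Let $F$ be a forest obtained by deleting a vertex of $X$, and set $w=2\abs{V(F)}-1$. We show that $3w$ probes suffice. Call a nonempty proper subset $C$ of $V(G)$ a \textit{pocket} if $G-C$ is connected and $\abs{N(C)}\leq w$.

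Given a pocket $C$, let $S$ be the set of its vertices which have a neighbour outside $C$. An $S$-rooted model of $F$ in $G[C]$, together with $G-C$, would give an $X$ minor, so Theorem~\ref{rooted} applies to $G[C]$. Choose $U$ as small as possible, and let $B_1,\ldots,B_r$ be the bags. Call the components of $G[C\setminus U]$ the \textit{subpockets} of $C$. A subpocket $C'$ misses $S$, so $N(C')$ is contained in some bag; assign $C'$ to one such bag.

Every subpocket $C'$ is a pocket. For otherwise $G-C'$ has a component $K$ which does not contain $G-C$. This component misses $S$ and meets $N(C')\subseteq U$. Deleting $K$ from $U$ and from all the bags replaces $C'$ and the subpockets inside $K$ by the single component $C'\cup K$, whose neighbourhood is $N(C')\setminus K$, and affects no other subpocket. This contradicts the choice of $U$.

Let $B_i^+$ be the union of $B_i$ and the subpockets assigned to it, so that $B_1^+,\ldots,B_r^+$ is a path decomposition of $G[C]$.

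\begin{clm}\label{periods}If the robber stays in $C$ for $r$ consecutive periods, each of at least one turn, then for some $i$ he is in $B_i^+$ at some turn of the $i$th period.\end{clm}
\begin{poc}If not, induction on the turns shows that throughout the $i$th period he is at vertices which occur only in bags after $B_i^+$. This is impossible for $i=r$.\end{poc}

\begin{clm}\label{test}By probing $N(C)$ and at most $w$ other vertices at each turn, the cop can either win or determine whether the robber is in the pocket $C$.\end{clm}
\begin{poc}At the $i$th of $r$ turns she probes $N(C)\cup B_i$, so he cannot enter or leave $C$. If he is outside $C$, every path from $B_i$ to him passes through $N(C)$. If he is inside, then by Claim~\ref{periods} at some turn $i$ he is either in $B_i$ or in a subpocket assigned to $B_i$, and every path from $N(C)$ to him passes through $B_i$. Thus he is in $C$ if and only if at some turn a probed vertex of $C$ is strictly closer to him than every vertex of $N(C)$.\end{poc}

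Now suppose the cop knows that the robber is in a pocket $C$. She probes $N(C)$ at every turn, and divides time into $r$ periods. Throughout the $i$th period she also probes $B_i$, and she applies Claim~\ref{test} to each subpocket assigned to $B_i$ in turn (if there are none, the period lasts one turn). This takes at most $3w$ probes per turn. The robber cannot enter or leave any of these subpockets during the period, so by Claim~\ref{periods} she either wins or finds a strictly smaller pocket containing him. After an opening probe at any vertex $z$ she may start from the pocket $V(G)\setminus\{z\}$, and so she eventually wins.\end{proof}

\subsection{Searching with shortest paths}

In this section we turn a suitable tree decomposition into a strategy for the cop. Fix a vertex $z$ of $G$. The \textit{level} of a vertex is its distance from $z$, and a \textit{radial path} is a shortest path starting at $z$. For $B\subseteq V(G)$, let $\kappa(B)$ be the least number of radial paths which cover $B$. Note that $\kappa$ is monotone and subadditive, and that $\kappa(B)\leq\abs B$.

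The cop will probe $z$ at every turn. We say that she \textit{guards} $B$ at a given turn if she also probes every vertex of $B$ whose level is within $1$ of the robber's level at the previous turn. This takes at most $3\kappa(B)$ further probes, and wins if he is in $B$. So while she guards $B$ he is confined to one component of $G-B$. Our first lemma gives her some information about which one.

\begin{lem}\label{clue}Let $B\subseteq V(G)$ be nonempty. Using at most $11\kappa(B)+1$ probes per turn, and guarding $B$ throughout, the cop can in finitely many turns either win or find a vertex $u\in B$ such that the robber's component of $G-B$ is adjacent to $N[u]\cap B$.\end{lem}
\begin{proof}Fix $\kappa(B)$ radial paths covering $B$. The cop begins by probing any vertex of $B$. Suppose that at turn $\tau$ she has probed $u\in B$ and received the answer $\rho$. For $i=1,\ldots,\floor{\log_2\abs{V(G)}}$ she proceeds as follows at turn $\tau+i$. The levels differing from that of $u$ by less than $2^{i+1}$ can be covered by $8$ intervals, each of $2^{i-1}$ consecutive levels. For each interval and each of the chosen paths, she probes one vertex of $B$ on that path with level in that interval, if there is one. As soon as one of these probes returns less than $\rho$, she starts again with that vertex, turn and answer in place of $u$, $\tau$ and $\rho$. This can only happen finitely often, so unless she wins she eventually runs through all values of $i$ without restarting. We show that $u$ is then as required.

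Take a shortest path from $u$ to the robber's position at turn $\tau$, let $y$ be its last vertex in $B$, and set $s=d(u,y)$. Then $y$ has a neighbour in the robber's component, so it is enough to show that $s\leq1$. If not, choose $i\geq1$ with $2^i\leq s<2^{i+1}$. At turn $\tau+i$ the cop probed a vertex within distance $2^{i-1}-1$ of $y$. The robber had made $i$ moves since turn $\tau$, so the answer was at most
\[
(2^{i-1}-1)+(\rho-s)+i\leq\rho-1+(i-2^{i-1})<\rho\,,
\]
and she would have restarted.\end{proof}

Let $\alpha\geq1$ and $\omega\geq2$ be integers. An \textit{$(\alpha,\omega)$-decomposition} of a graph $J$ with $V(J)\subseteq V(G)$ is a tree decomposition of $J$ in which every adhesion set has $\kappa\leq\alpha$, and every torso has a path decomposition whose bags have $\kappa\leq\omega$. Here $\kappa$ is always measured in $G$.

Suppose that $G$ has such a decomposition, and root it at a node whose bag contains $z$. For a node $a$, write $\beta(a)$ for its bag and $\sigma(a)$ for the adhesion set between $a$ and its parent (empty if $a$ is the root). Let $R(a)$ be the union of the bags at $a$ and its descendants, with $\sigma(a)$ removed. Then $N(R(a))\subseteq\sigma(a)$, and $R(a)$ is the disjoint union of $\beta(a)\setminus\sigma(a)$ and the sets $R(c)$ for the children $c$ of $a$.

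For $W\subseteq V(G)$, a \textit{$W$-sweep} of $a$ is a sequence of sets
\[
R(a)=Q_0\supset Q_1\supset\cdots\supset Q_r=\emptyset
\]
in which each step is of one of two kinds. Either it removes a single vertex, or it removes a nonempty set $R(c)$, where $c$ is a proper descendant of $a$, such that $R(c)$ misses $W$ and is not adjacent to the set which remains. The \textit{width} of the sweep is $\max_i\kappa(N(Q_i))$.

\begin{lem}\label{sweep}Let $f(x)=3\alpha\omega(1+\log_\omega x)$. Every node $a$ has a $W$-sweep of width at most $f(n_a)$, where $n_a=\max\{1,\abs{R(a)\cap W}\}$.\end{lem}
\begin{proof}We use induction from the leaves. List the children $c$ of $a$ for which $R(c)$ meets $W$ as $c_1,c_2,\ldots$, in decreasing order of $n_c$, so that $n_{c_j}\leq n_a/j$. Call $c_j$ \textit{heavy} if $j\leq\omega$, and call all other children of $a$ \textit{light}. To \textit{process} a child $c$ means to follow its own $W$-sweep if $R(c)$ meets $W$, and otherwise to remove $R(c)$, if it is nonempty, in a single step.

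Let $B_1,\ldots,B_r$ be the path decomposition of the torso at $a$. At stage $i$ we remove, one at a time, the remaining vertices of $B_i\setminus\sigma(a)$, and then process each unprocessed light child $c$ with $\sigma(c)\subseteq B_i$. Every $\sigma(c)$ is a clique in the torso, so after stage $r$ only the heavy children are left. We process these in reverse order, finishing with $c_1$. No child $c$ is processed while any vertex of $\sigma(c)$ remains, so this is a $W$-sweep.

Let $Q$ be the set remaining at some point during stage $i$. If we are partway through the sweep of a child, let $Q'$ be the current set of that sweep, and otherwise let $Q'=\emptyset$. Consider a removed vertex of $\beta(a)$ which either has a remaining neighbour in $\beta(a)$ or lies in $\sigma(c)$ for an unprocessed light child $c$. It occurs in a bag with index at most $i$ and in a bag with index at least $i$, and hence in $B_i$. Therefore
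\[
N(Q)\subseteq\sigma(a)\cup B_i\cup\bigcup_{j\leq\omega}\sigma(c_j)\cup N(Q')\,.
\]
The first three terms contribute at most $\alpha+\omega+\alpha\omega\leq3\alpha\omega$ to $\kappa(N(Q))$. If $Q'\neq\emptyset$, it belongs to the sweep of some $c_j$ with $j>\omega$, and so $\kappa(N(Q'))\leq f(n_a/\omega)=f(n_a)-3\alpha\omega$. In either case $\kappa(N(Q))\leq f(n_a)$.

While a heavy child $c_j$ is being processed, the remaining set is the union of $R(c_1),\ldots,R(c_{j-1})$ and the current set of the sweep of $c_j$. Its neighbourhood has $\kappa$ at most $\alpha(j-1)+f(n_a/j)$. This is at most $f(n_a)$, since concavity gives $j-1\leq\omega\log_\omega j$ for $1\leq j\leq\omega$.\end{proof}

When a sweep removes a set $R(c)$ in one step, the cop cannot in general tell whether the robber is in it. She may have to search it recursively, while continuing to guard the unfinished sweep. The point of the next proof is that only boundedly many unfinished sweeps need to be guarded at once.

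\begin{thm}\label{search}Suppose that $G$ has maximum degree at most $\Delta$, where $\Delta\geq2$, has no $K_{t,t}$ minor, and has an $(\alpha,\omega)$-decomposition. Then
\[
\rlp(G)\leq66t\alpha\omega(1+5\log_\omega\Delta)+1\,.
\]\end{thm}
\begin{proof}Set $\Omega=3\alpha\omega(1+5\log_\omega\Delta)$. A ball of radius $4$ has at most $\Delta^5$ vertices. So if $W$ is such a ball, or is empty, Lemma~\ref{sweep} provides a $W$-sweep of any node with width at most $\Omega$. All sweeps below are chosen in this way.

The cop keeps a list of sweeps in progress, of which only the last may be advanced. Write $Q^1,\ldots,Q^p$ for their current sets. These sets will be pairwise disjoint and pairwise non-adjacent, and their union will contain the robber. She guards $N(Q^1)\cup\cdots\cup N(Q^p)$ at every turn, so that he cannot leave the union. After an opening probe at $z$, the list consists of an $\emptyset$-sweep of the root, whose first set is $V(G)$. Every sweep added later will come with a vertex, its \textit{centre}, and a set, its \textit{star}. She repeatedly carries out whichever of the following applies.

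\begin{enumerate}[(i)]
\item If $Q^p=\emptyset$, she deletes the last sweep from the list.
\item If the next step of the last sweep removes a single vertex, she spends one turn guarding that vertex as well, and then takes the step.
\item If the next step removes a set $R(c)$, she takes the step and, with the new value of $Q^p$, applies Lemma~\ref{clue} to
\[
B=N(R(c))\cup N(Q^1)\cup\cdots\cup N(Q^p)\,.
\]
This set is nonempty since $z\notin R(c)$, and it misses $R(c)$ and every $Q^i$. She obtains a vertex $u$; let $Z=N[u]\cap B$.

If $Z$ is not adjacent to $R(c)$, the robber is not in $R(c)$ and she does nothing more. Otherwise she appends to the list a $W$-sweep of $c$, where $W$ is the ball of radius $4$ about $u$, with centre $u$ and star $Z$. She then deletes every earlier sweep $i$ for which no component of $G[Q^i]$ is adjacent to all the stars of the sweeps after $i$ in the list.
\end{enumerate}

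Observe that if sweep $i$ precedes sweep $j$ in the list, then the star of $j$ was found after the most recent step of $i$. Moreover that step was of type (iii), and the first set of sweep $j$ is contained in the set which it removed.

\begin{clm}If sweep $i$ is deleted in (iii), then the robber is not in $Q^i$.\end{clm}
\begin{poc}Suppose he is in a component $C$ of $G[Q^i]$. The cop has guarded $N(C)\subseteq N(Q^i)$ at every turn since the most recent step of sweep $i$, so he has been in $C$ for all of that time. In every application of Lemma~\ref{clue} during that time, $B$ contained $N(C)$ and missed $C$, so $C$ was his component of $G-B$. Hence $C$ is adjacent to the star of every later sweep, and sweep $i$ is not deleted.\end{poc}

\begin{clm}Whenever the cop probes, the list contains fewer than $2t$ sweeps.\end{clm}
\begin{poc}The list only grows in (iii). Suppose that at least $2t$ sweeps survive the deletions there, and renumber the survivors in order, writing $u_j$ and $Z_j$ for their centres and stars. For each $i\leq t$ there is a component $C_i$ of $G[Q^i]$ which is adjacent to all of $Z_{t+1},\ldots,Z_{2t}$. The sets $C_i$ are connected and pairwise disjoint. Each of these stars is connected, and misses every $C_i$, since it lay in a set $B$ which missed $Q^i$.

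Now let $t<i<j\leq2t$. The first set of sweep $j$ misses the ball of radius $4$ about $u_i$, but contains a vertex within distance $2$ of $u_j$. Hence $d(u_i,u_j)\geq3$, and so $Z_i\cap Z_j=\emptyset$. Thus $C_1,\ldots,C_t$ and $Z_{t+1},\ldots,Z_{2t}$ form a model of $K_{t,t}$, a contradiction.\end{poc}

By the first claim the robber is always in the union of the current sets. By the second, the set being guarded always has $\kappa\leq(2t-1)\Omega+\alpha\leq2t\Omega$, so $22t\Omega+1$ probes per turn are enough. Each sweep has finitely many steps, and each step creates at most one new sweep, at a proper descendant, so the process cannot go on for ever. The list cannot become empty either, and therefore the cop wins.\end{proof}

\subsection{$\rlp(G)$ is $O(\log\Delta)$ or $O(\sqrt\Delta)$}

In this section we construct the decompositions needed for Theorem~\ref{search}. A graph $J$ is \textit{$\ell$-almost-embeddable} if it has a set $A$ of at most $\ell$ \textit{apex vertices} such that $J-A=J_0\cup J_1\cup\cdots\cup J_s$, where $s\leq\ell$ and the following hold.
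\begin{itemize}
\item $J_0$ is embedded in a surface of Euler genus at most $\ell$.
\item The \textit{vortices} $J_1,\ldots,J_s$ are pairwise disjoint, and correspond to pairwise disjoint closed discs in the surface whose interiors miss $J_0$.
\item If $x_1,\ldots,x_r$ are, in cyclic order, the points at which the boundary of the $i$th disc meets $J_0$, then $V(J_0)\cap V(J_i)=\{x_1,\ldots,x_r\}$, and $J_i$ has a path decomposition $Y_{x_1},\ldots,Y_{x_r}$ with $x_j\in Y_{x_j}$ and $\abs{Y_{x_j}}\leq\ell$ for each $j$.
\end{itemize}
It is \textit{strongly} $\ell$-almost-embeddable if, in addition, every neighbour of an apex vertex lies in $A$ or in a vortex. The first part of the next theorem is the structure theorem of Robertson and Seymour \cite{RS03}. The second is due to Dvo\v r\'ak and Thomas \cite{DT}; see also \cite{DMW,DJMMUW} for this formulation.

\begin{thm}\label{structure}For every graph $H$ there is an integer $\ell$ such that every graph with no $H$ minor has a tree decomposition whose torsos are $\ell$-almost-embeddable. If $H$ is an apex graph, the torsos may be taken to be strongly $\ell$-almost-embeddable.\end{thm}

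Cliques in $\ell$-almost-embeddable graphs have size bounded in terms of $\ell$ \cite{DMW}, so by increasing $\ell$ we may assume that all adhesion sets have size at most $\ell$. We also use the fact that $n$-vertex graphs in a proper minor-closed class have pathwidth $O(\sqrt n)$, a standard consequence \cite{Bod98} of the separator theorem of Alon, Seymour and Thomas \cite{AST}.

The following proof adapts the construction of tree decompositions from a spanning tree of a triangulation, which goes back to Lipton and Tarjan \cite{LT79} and was developed in \cite{Epp00,DMW}. We need two extra features: the paths must be radial in $G$ itself, and the tree is replaced by a forest which may have about $\Delta$ components.

\begin{lem}\label{decomp}For every graph $H$ there is an integer $\alpha\geq2$ such that every connected graph $G$ with no $H$ minor and maximum degree at most $\Delta$, where $\Delta\geq2$, has an $(\alpha,\ceil{\alpha\sqrt\Delta})$-decomposition. If $H$ is an apex graph, $G$ has an $(\alpha,\alpha)$-decomposition.\end{lem}
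\begin{proof}Take the tree decomposition given by Theorem~\ref{structure}. It is enough to find a decomposition of the required kind for each of its torsos. Indeed, each original adhesion set is a clique in the two torsos on either side of it, and so lies in a bag of each of their decompositions. Joining these two nodes, for every adhesion set, gives a tree decomposition of $G$. The extra adhesion sets have size at most $\ell$, and they add no edges to any torso.

So fix a node $a$ with torso $J$, and use the notation above for its almost-embedding. Implied constants will depend only on $\ell$. Fix a breadth-first search tree of $G$ rooted at $z$, and for $v\in V(J)$ let $\pi(v)$ be the nearest proper ancestor of $v$ which lies in $V(J)$, if there is one.

A connected subgraph of $G-V(J)$ lies in a single branch of the decomposition at $a$, and all its neighbours in $V(J)$ belong to the adhesion set of that branch. This has three consequences. First, $v\pi(v)$ is always an edge of $J$. Secondly, $\pi(v)$ is undefined for at most $\ell$ vertices: for $z$ alone if $z\in V(J)$, and otherwise only for vertices of the adhesion set towards $z$. Thirdly, for each $y$ there are at most $\ell\Delta$ vertices $v$ with $\pi(v)=y$, since the child of $y$ on the path to $v$ either is $v$ or determines an adhesion set containing $v$.

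Let $X$ be the set of vertices of $J_0$ which lie in vortices. Call $v\in V(J_0)\setminus X$ a \textit{source} if $\pi(v)$ is undefined or is an apex vertex. There are at most $\ell+\ell^2\Delta$ sources, and at most $\ell$ if the almost-embedding is strong. For every other $v\in V(J_0)\setminus X$, the edge $v\pi(v)$ belongs to $J_0$.

If $J_0$ is empty then $V(J)=A$ and there is nothing to prove. Otherwise, in each disc add a new \textit{hub} vertex joined to $x_1,\ldots,x_r$, and add those edges $x_jx_{j+1}$ which are not already present. Then add further vertices and edges to obtain a triangulation $\Gamma$ of the surface. The edges $v\pi(v)$ just described, together with the edges from the hubs to $X$, form a forest whose roots are the sources and the hubs. Extend it to a spanning forest $F$ of $\Gamma$ with the same roots. The number of roots, $\nu$, is $O(\Delta)$, and is $O(1)$ in the strong case. On the path in $F$ from any vertex to its root, the vertices of $J_0$ all lie on one radial path of $G$, and at most one of them is in $X$.

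For a face $f$ of $\Gamma$, let $\gamma_0(f)$ be the set of vertices of $J_0$ on the paths in $F$ from the three corners of $f$ to their roots, and set
\[
\gamma(f)=\gamma_0(f)\cup A\cup\bigcup_{x\in\gamma_0(f)\cap X}Y_x\,.
\]
Then $\kappa(\gamma(f))\leq4\ell+3$. Let $D$ be the graph on the faces of $\Gamma$ in which two faces are adjacent if they share an edge not in $F$. For $v\in V(J)$ let $D_v=\{f\mid v\in\gamma(f)\}$.

\begin{clm}\label{conn}Each $D_v$ is nonempty and connected in $D$, and $D_v$ meets $D_{v'}$ whenever $vv'$ is an edge of $J$.\end{clm}
\begin{poc}The graph $D$ is connected, since cutting along a forest does not disconnect a surface. This deals with the apex vertices.

For $y\in V(J_0)$, the faces with $y\in\gamma_0(f)$ are those incident with the subtree of $F$ consisting of $y$ and its descendants. These are exactly the faces met by a closed curve running closely around that subtree. The curve crosses $F$ at most once, at the edge from $y$ to its parent, so these faces form a connected set $D_y^0$ in $D$. Also $D_y^0$ meets $D_{y'}^0$ whenever $y$ and $y'$ are adjacent in $\Gamma$.

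If $v\in V(J_0)\setminus X$ then $D_v=D_v^0$. If $v$ is in a vortex then $D_v$ is the union of the sets $D_x^0$ with $v\in Y_x$, and these vertices $x$ form a path in $\Gamma$. In both cases $D_v$ is nonempty and connected. Finally, the ends of an edge of $J_0$ share a face, and the ends of an edge of a vortex share a bag $Y_x$.\end{poc}

\begin{clm}\label{dual}$D$ has a tree decomposition in which every adhesion set has size at most $2$ and every torso has pathwidth $O(\sqrt\nu)$.\end{clm}
\begin{poc}Since $F$ has $\abs{V(\Gamma)}-\nu$ edges, Euler's formula gives $\abs{E(D)}-\abs{V(D)}\leq\nu+\ell$. Repeatedly delete a vertex of degree $1$ or $2$, in the latter case joining its neighbours if they are not already adjacent. This preserves connectedness and does not increase the number of edges minus the number of vertices. We finish with a minor $K$ of $D$ which is a single vertex or has minimum degree at least $3$, and so $\abs{V(K)}\leq2(\nu+\ell)$. As $K$ embeds in the surface, it has pathwidth $O(\sqrt\nu)$.

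Start with the single bag $V(K)$ and restore the deleted vertices in reverse order. For each one, add a new bag consisting of that vertex and its neighbours at the time of deletion, attached to a bag which contains those neighbours. The torso at the first bag is a subgraph of $K$, and every other bag has at most three elements.\end{poc}

Take this tree decomposition of $D$, and path decompositions of its torsos, and in every bag replace each face $f$ by the set $\gamma(f)$. Write $\gamma(M)$ for the set replacing $M$. By Claim~\ref{conn} we obtain a tree decomposition of $J$. If $M$ and $M'$ are the bags at adjacent nodes and $D_v$ meets both, then, being connected, it meets $M\cap M'$. So the corresponding new adhesion set is $\gamma(M\cap M')$, and has $\kappa\leq8\ell+6$.

It remains to check that the path decomposition of the torso at $M$ becomes a path decomposition of the torso at $\gamma(M)$; its bags will then have $\kappa=O(\sqrt\nu)$, as required. For $v\in\gamma(M)$ the set $D_v\cap M$ is connected in the torso at $M$, so the bags containing $v$ are consecutive. Each adhesion set $\gamma(M\cap M')$ lies in one bag, because $M\cap M'$ does. Finally let $vv'$ be an edge of $J$ with both ends in $\gamma(M)$, and take $f\in D_v\cap D_{v'}$. If $f\in M$ then $v$ and $v'$ share any bag which contained $f$. If not, both $D_v$ and $D_{v'}$ meet the adhesion set $M\cap M'$ of the branch containing $f$, and again $v$ and $v'$ share a bag.\end{proof}

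A graph with no $H$ minor has no $K_{t,t}$ minor for $t=\abs{V(H)}$, so we may combine Lemma~\ref{decomp} with Theorem~\ref{search}. When $\omega\geq\sqrt\Delta$ we have $\log_\omega\Delta\leq2$, and so we obtain the following.

\begin{thm}\label{upper}For each graph $H$, every connected graph $G$ with no $H$ minor and maximum degree $\Delta\geq2$ has $\rlp(G)=O_H(\sqrt\Delta)$. If $H$ is an apex graph then $\rlp(G)=O_H(\log\Delta)$.\end{thm}
\begin{rem}For graphs embedded in a fixed surface Theorem~\ref{structure} is not needed, since we may take $J=J_0=G$. Finiteness is essential, as the infinite regular tree has no $K_3$ minor.\end{rem}

\subsection{Matching lower bounds}

In this section we complete the proof of Theorem~\ref{main}(b) and (c). Like Bosek et al.\ \cite{BGGNSS}, we add a universal vertex to make distant probes useless, and then use an isoperimetric inequality. We treat both parameters at once.

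\begin{lem}\label{apex}Let $H$ be a connected graph with maximum degree at most $4$, and let $3\leq s\leq\abs{V(H)}$. Suppose that $\abs{N_H(A)}\geq b$ for every set $A$ of $s$ vertices, and let $G$ be obtained from $H$ by adding a universal vertex $z$. If $26km\leq b$ then $\gm$ is not $k$-locatable.\end{lem}
\begin{proof}The robber plays in rounds of $m$ moves, each move being followed by the cop's probes. A round starts and finishes at vertices of $H$, and takes place on the thread of a single edge of $H$. He either crosses that thread, or makes $\floor{m/2}$ moves along it and returns, pausing once if $m$ is odd. In either case, after $j$ moves of the round he is at distance $j'=\min\{j,m-j\}$ from the nearest branch vertex, and at distance $m+j'$ from $z$. Call $d(y,z)+m+j'$ the \textit{default answer} to a probe at $y$. It is the length of a shortest walk from $y$ to the robber through $z$.

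For $y\neq z$, choose a thread containing $y$ and call its ends in $H$ the \textit{anchors} of $y$. At most $2(1+3+9)=26$ vertices are within distance $2$ in $H$ of an anchor. Suppose the robber's destination in this round is not one of them. Then both ends of his thread are at distance at least $2$ in $H$ from every anchor. Any path from $y$ to him which avoids $z$ therefore has length at least $d(y,e)+2m+j'$ for some anchor $e$. Since $d(y,z)\leq d(y,e)+m$, the probe at $y$ returns the default answer.

Fix a strategy for the cop, and consider the probes she makes when every answer is the default. Suppose that at the start of a round some set $A$ of $s$ vertices of $H$ is consistent with these answers, as is true initially. Each of the at least $s+b$ vertices of $A\cup N_H(A)$ is a possible destination, and the probes in the round rule out at most $26km\leq b$ of them. So there are $s$ different destinations which can be reached with only default answers. Since $s\geq3$, the corresponding routes do not all use the same thread, and so at every turn of the round at least two positions are possible. By induction the cop never wins.\end{proof}

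Taking $m=1$ or $k=1$ shows that $\rlp(G)$ and $\rls(G)$ are both at least $\floor{b/26}$. We use two standard choices of $H$.

First let $H$ be the complete binary tree of height $h\geq30$, and let $b=\floor{h/30}$. If $\abs{N_H(A)}<b$ then fewer than $3b$ edges leave $A$. The indicator function of $A$ is then a signed sum of the indicator functions of at most $3b$ complete subtrees: one below each such edge, and the whole tree if $A$ contains the root. So $\abs A$ is a sum of at most $3b$ numbers of the form $\pm(2^j-1)$ with $1\leq j\leq h+1$. The number of such sums is at most
\[
\binom{2h+2+3b}{3b}\leq(22\mathrm e)^{h/10}<2^{0.6h}\,.
\]
Hence some $s$ between $3$ and $2^{h+1}-1$ is not of this form, and Lemma~\ref{apex} applies with this $s$.

Next let $H$ be the $r\times r$ grid, where $r\geq3$, and let $s=\floor{r^2/2}$ and $b=r/4$. If $\abs{N_H(A)}<r/4$ then more than $3r/4$ rows and more than $3r/4$ columns miss $N_H(A)$. Each of these is contained in $A$ or disjoint from $A$, and since every row meets every column they are all of the same kind. Thus $\abs A>3r^2/4$ or $\abs A<r^2/4$, and in particular $\abs A\neq s$.

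In each case take $H$ as large as possible with at most $\Delta$ vertices. This gives the following result, which together with Theorem~\ref{upper} and \eqref{linear} proves Theorem~\ref{main}(b) and (c).

\begin{thm}There is a constant $c>0$ such that, for all sufficiently large $\Delta$, there are a connected apex forest on which $\rlp$ and $\rls$ are at least $c\log\Delta$, and a connected apex graph on which they are at least $c\sqrt\Delta$, each with at most $\Delta+1$ vertices.\end{thm}

\section{General graphs of bounded degree}\label{general}

In this section we prove Theorem~\ref{main}(d). Two of the four bounds are known. The upper bound on $\rlp(G)$ is \eqref{quad}, and the lower bound on $\rls(G)$ is given by complete graphs, since for $n\geq11$ the graph $K_n^{1/m}$ is locatable only if $m\geq n/2$ \cite{HJKa}.

\subsection{A quadratic lower bound for finite graphs}

On the infinite tree the robber survives because a probe behind him says little about his latest move, while a probe ahead of him affects only one branch. In a finite graph he cannot keep moving away from every vertex, and distant probes will usually reveal something. We prevent this by adding shortcuts along which all distant probes travel, and which cannot distinguish between his most recent choices. The final counting argument is then the one used for the infinite tree in \cite{HJK}.

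\begin{thm}\label{finite}For every $\Delta\geq9$ there is a finite connected graph $G$ with maximum degree at most $\Delta$ and $\rlp(G)\geq\floor{(\Delta-2)^2/16}$.\end{thm}
\begin{proof}Let $q=\floor{(\Delta-3)/2}\geq3$, and choose $L$ so large that $M=Lq^{L-1}$ is at most $(q+1)^{L-10}$. We begin with a wrapped butterfly graph, which we call the \textit{core}. Its vertices are the pairs $(i,x)$, where $i\in\mathbb Z_L$ is the \textit{phase} and $x$ is a \textit{word} over $\{1,\ldots,q\}$ with positions indexed by $\mathbb Z_L$. Join $(i-1,x)$ to $(i,x')$ whenever $x$ and $x'$ agree outside position $i$.

A \textit{family} of phase $i$ is a set of $q$ core vertices of phase $i$ whose words agree outside position $i$. There are $M$ families. Two families are \textit{linked} if a core edge joins them. The members of a family have the same $q$ neighbours in the previous phase, and the neighbours of each member in the next phase form a single family, so each family is linked to at most $2q$ others.

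For each family $\phi$ add a new path $\phi^1\phi^2\phi^3$, and join $\phi^1$ to the members of $\phi$. Join $\phi^2$ to $\psi^2$ whenever $\phi$ and $\psi$ are linked. Finally, put a generalised de Bruijn graph on the vertices $\phi^3$: label them by the residues modulo $M$ and join $j$ to $(q+1)j+c$ for $0\leq c\leq q$, ignoring loops and repeated edges. This adds at most $2q+2$ edges at each of them. In $r$ steps from $j$ we can reach $(q+1)^rj+c$ for any $0\leq c<(q+1)^r$, so any two of these vertices are within distance $L-10$. The resulting graph $G$ has maximum degree at most $2q+3\leq\Delta$ and diameter at most $L-4$.

Fix a phase $i$, and fix letters in all positions other than $i-1$ and $i$. Write $v(a,b)$ for the core vertex of phase $i$ with these letters, and with $a$ and $b$ in positions $i-1$ and $i$ respectively.

\begin{clm}\label{blind}For every vertex $y$ there is an \emph{exceptional pair} such that, if $(a,b)$ is any other pair, $d(y,v(a,b'))\leq d(y,v(a,b))$ for all $b'$.\end{clm}
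\begin{poc}Let $G'$ be the subgraph induced by the core and the vertices $\phi^1$. If $\phi$ has phase $j$, give $\phi^1$ the phase $j-1$ and the word of an arbitrary member of $\phi$. Every edge of $G'$ then joins phases $j-1$ and $j$ for some $j$, and the words at its ends agree outside position $j$. For $y\in V(G')$ let the exceptional pair consist of the letters of $y$ in positions $i-1$ and $i$; for other $y$ choose it arbitrarily. Let $P$ be a shortest path from $y$ to $v(a,b)$, and let $\phi$ be the family of $v(a,b)$.

Suppose first that $P$ is not contained in $G'$, and let $\psi^2$ be its last vertex outside $G'$. Then $P$ continues to $\psi^1$, then to a member of $\psi$, and then takes some number $r$ of further steps in $G'$. Each of these steps stays with the same family or passes to a linked one, so $d(\psi^2,\phi^2)\leq r$. Hence every member of $\phi$ is within distance $r+2$ of $\psi^2$, and the inequality follows.

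Now suppose that $P$ is contained in $G'$. If it never visits phase $i-1$, then the letters in positions $i-1$ and $i$ never change along it, and so $(a,b)$ is the exceptional pair. Otherwise consider its last vertex $w$ of phase $i-1$. Since $P$ has fewer than $L-1$ edges, it cannot reach phase $i$ by going backwards around $\mathbb Z_L$, so its next vertex $w'$ has phase $i$. Then $w'$ is a core vertex, and $w$ is adjacent to its whole family. Interchanging the letters $b$ and $b'$ in position $i$ is an automorphism of $G'$ which preserves this family. Applying it to the part of $P$ from $w'$ onwards gives a walk of the same length from $y$ to $v(a,b')$.\end{poc}

Suppose the cop has $k$ probes, where
\[
k<\ceil{q/2}\bigl(\floor{q/2}+1\bigr)=\floor{(q+1)^2/4}\,.
\]
We show that after every turn there may be a family with at least $\ceil{q/2}\geq2$ members consistent with all the answers. This is certainly true before the first turn. Suppose it holds for a family of phase $i-1$, and let $I$ be the set of letters which the consistent members have in position $i-1$. Define $v(a,b)$ using the letters of this family in the other positions. After his next move the robber could be at $v(a,b)$ for any $a\in I$ and any $b$.

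Some $a\in I$ is the first entry of the exceptional pairs of at most $\floor{q/2}$ of the cop's next probes. For this $a$ there are at least $\ceil{q/2}$ letters $b$ such that $(a,b)$ is not exceptional for any probe. By Claim~\ref{blind} the corresponding vertices $v(a,b)$ all give the same answers, and they lie in one family. So the cop cannot guarantee to win, and $\rlp(G)\geq\floor{(q+1)^2/4}\geq\floor{(\Delta-2)^2/16}$.\end{proof}
\begin{rem}We have not determined the leading constant for finite graphs, which lies between $1/16$ and $1/4$. The factor of $4$ is lost because half the edges at each core vertex lead back to the previous phase.\end{rem}

\subsection{$\rls(G)$ is $O(\Delta)$}

Combining \eqref{quad} and \eqref{linear} gives only a quadratic bound on $\rls(G)$. On a subdivision, however, the cop has time to make several successive probes for each thread the robber crosses, and can choose each in the light of the previous answers. The way we read distances in $G$ from probes of branch vertices is taken from the proof of \eqref{linear} in \cite{HJK}.

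\begin{thm}\label{sub}If $G$ has maximum degree $\Delta$ then $\rls(G)\leq8\Delta+8$.\end{thm}
\begin{proof}Let $m\geq8\Delta+8$. The cop probes only branch vertices of $\gm$. Any answer, taken modulo $m$, reveals the robber's distance from the nearest branch vertex; call him \textit{central} if this is $\floor{m/2}$. When he is not central he has a unique nearest branch vertex $v$, and a probe at $u$ reveals $d_G(u,v)$ by rounding to the nearest multiple of $m$. The vertex $v$ cannot change without his becoming central.

On odd turns the cop cycles through all the branch vertices. If the robber stayed inside one thread for ever, she would identify its ends as the two vertices returning less than $m$, and locate him. So we may assume that he is at a branch vertex infinitely often.

On even turns she maintains a vertex $u$ of $G$, and repeatedly performs a \textit{scan}, in which she probes $u$ and each of its neighbours in $G$. If the robber becomes central she abandons the scan, and starts afresh once he is no longer central. Whenever she completes a scan with $u\neq v$, she replaces $u$ by a neighbour which is closer to $v$, and she knows the new value of $d_G(u,v)$. If he is central only finitely often, she eventually knows that $u=v$, and wins at his next visit to a branch vertex.

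Otherwise, consider two consecutive visits to branch vertices, the first being at $v$ with $d_G(u,v)=\rho$. If he is not central in between, the second visit is also at $v$, and $d_G(u,v)$ has not increased. Suppose instead that he is central in between, on the thread from $v$ to $v'$. Each update moves $u$ closer to $v$ or to $v'$, whose distances from $u$ differ by at most $1$, so $\min\{d_G(u,v),d_G(u,v')\}$ never increases. When he is central for the last time, therefore, $u$ is within distance $\rho+1$ of his next branch vertex. He takes at least $\floor{m/2}\geq4(\Delta+1)$ turns to reach it, which is enough for two complete scans. So on his arrival its distance from $u$ is at most $\max\{\rho-1,0\}$, and the cop knows this distance. After finitely many such journeys the distance is $0$, and she wins.\end{proof}

Theorems \ref{finite} and \ref{sub} supply the two remaining bounds, and complete the proof of Theorem~\ref{main}.

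\end{document}
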